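\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{F}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\link}{\rightsquigarrow}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Whittaker Modules and \\ Cliques That Cannot Be Localized}
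\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{ABSTRACT}
\begin{itemize}
\item[] {\small We show that a clique of prime ideals in a Noetherian ring with the second layer condition need not be classically localizable. This answers a question left open by the localization theory of M\"uller and Jategaonkar. Over every countable field we construct a left and right Noetherian PI domain with a clique $\Omega$ of maximal ideals such that the set of elements regular modulo all members of $\Omega$ is neither left nor right Ore. The domain is a subring of a generalized Weyl algebra, defined by its action on the Whittaker vectors of two Whittaker modules. Combined with a theorem of Stafford and Warfield, this shows that cliques in Noetherian PI algebras over a field are always localizable if and only if the field is uncountable. We also obtain a counterexample of Krull dimension one, and another that is a skew polynomial ring over a Dedekind domain.}
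\end{itemize}
\end{center}

\section{Introduction}\label{sec:intro}

In this paper we apply Whittaker modules to the problem of localizing a noncommutative Noetherian ring at a prime ideal. Our terminology for localization is that of \cite{J} and \cite{GW}. Noetherian always means left and right Noetherian, and finite fields count as countable.

Let $P$ and $P'$ be prime ideals of a Noetherian ring $S$. There is a \emph{link} $P \link P'$ if $S$ has an ideal $B$ such that
\begin{equation}\label{eq:link}
PP' \subseteq B \subsetneq P \cap P'
\end{equation}
and $(P\cap P')/B$ is torsionfree both as a left $S/P$-module and as a right $S/P'$-module. The connected components of the graph of links are the \emph{cliques} of $S$. Write $\cc(P)$ for the set of elements that are regular modulo $P$, and for a clique $\Omega$ put
$$\cc(\Omega) = \bigcap_{P \in \Omega} \cc(P).$$
A multiplicative set $\cc$ is \emph{left Ore} if $\cc r \cap Sc \neq \emptyset$ for all $r \in S$ and $c \in \cc$, and \emph{right Ore} if $r\cc \cap cS \neq \emptyset$ for all such $r$ and $c$. A two-sided Ore set contained in $\cc(P)$ for one $P \in \Omega$ is contained in $\cc(\Omega)$. So $\cc(\Omega)$ is the largest set one can hope to invert when localizing at $P$.

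The clique $\Omega$ is \emph{classically localizable} if $\cc(\Omega)$ is left and right Ore and the ring of fractions $S_\Omega$ has the following properties on both sides:
\begin{enumerate}
\item $S_\Omega/PS_\Omega$ is Artinian for every $P \in \Omega$;
\item every primitive ideal of $S_\Omega$ is $PS_\Omega$ for some $P \in \Omega$;
\item finitely generated essential extensions of simple modules are Artinian.
\end{enumerate}

The natural setting for this notion is the class of rings with Jategaonkar's \emph{second layer condition}. We need only two standard sources of such rings (see \cite[Ch.~8]{J} and \cite[Ch.~12]{GW}). The first is the class of Noetherian rings that satisfy a polynomial identity (PI). The second is the class of Noetherian rings $S$ with \emph{normal separation}, which means that for all primes $P \subsetneq P'$ the ideal $P'/P$ contains a nonzero normal element of $S/P$. Rings of either kind even satisfy the strong second layer condition.

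Jategaonkar \cite[Ch.~7]{J} proved that a clique $\Omega$ in a Noetherian ring with the second layer condition is classically localizable exactly when it satisfies the \emph{intersection condition}: a one-sided ideal that meets $\cc(P)$ for every $P \in \Omega$ must meet $\cc(\Omega)$. Finite cliques satisfy this condition. What remained was the following question (see \cite[Ch.~7]{J} and the test problems in \cite[Appendix]{GW}).
\begin{quote}
\emph{In a Noetherian ring with the second layer condition, is every clique $\Omega$ classically localizable? Is $\cc(\Omega)$ at least an Ore set?}
\end{quote}

Brown \cite{Br} gave a positive answer for enveloping algebras of finite-dimensional complex solvable Lie algebras, and M\"uller \cite{M} gave one for finitely generated Noetherian PI algebras over a field. Stafford \cite{St} and Warfield \cite{W} proved that in a Noetherian algebra over an uncountable field with the second layer condition, a clique $\Omega$ is classically localizable whenever the Goldie ranks of the rings $S/P$, $P \in \Omega$, are bounded. To our knowledge the general question has remained open, even for PI rings. We show that both parts have a negative answer, already for PI domains.

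It has long been known that the intersection condition can fail for an infinite set of primes which is not a clique. For example, a maximal ideal of a Dedekind domain lies in the union of the other maximal ideals if its class has infinite order \cite{RV}. Claborn \cite{C} constructed Dedekind domains with a prescribed countable set of primes and prescribed relations among their classes. However, every clique of a commutative ring has just one element. A familiar way to produce an infinite clique is to twist a bimodule by an automorphism, and the clique obtained is an orbit of that automorphism. We therefore need a single orbit of primes whose union contains a further prime, and we need a way to introduce prescribed links into a domain.

For the second task we use the work of Benkart and Ondrus \cite{BO} on Bavula's generalized Weyl algebras $R(\phi,t)$ \cite{Ba}. They realize each Whittaker module as $R/Q$ for a $\phi$-stable left ideal $Q$, and they identify its Whittaker vectors with eigenvectors of $\phi$. We pass to a subring that acts on these vectors in a prescribed way. A slightly smaller $\phi$-stable ideal then gives a Whittaker module in which the links of the subring, and the failure of the Ore condition, can be read off.

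Section \ref{sec:basic} describes the Whittaker modules we need. In Section \ref{sec:subring} we attach a Noetherian PI domain $T$ to any commutative Noetherian domain $C$ with an automorphism $\sigma$ and a chosen maximal ideal $\fq$. Theorem \ref{thm:clique} shows that each $\sigma$-orbit of maximal ideals not containing $\fq$ gives a clique $\Omega$ of $T$. Theorem \ref{thm:ore} shows that $\cc(\Omega)$ is neither left nor right Ore if $\fq$ lies in the union of that orbit. In Section \ref{sec:dedekind}, which is purely commutative, we construct a Dedekind domain where this happens. The main result is Theorem \ref{thm:main}, and Corollary \ref{cor:fields} determines the fields over which PI counterexamples exist. The last section gives a counterexample of global dimension two.

\section{Basic facts about Whittaker modules \\ for the quantum plane}\label{sec:basic}

\textbf{Throughout, $\kk$ is an algebraically closed field.} Fix an integer $\ell \geq 2$ that is nonzero in $\kk$, and a primitive $\ell$th root of unity $\alpha \in \kk$. Let $C$ be an $\kk$-algebra that is a commutative Noetherian domain. Put $R = C[t]$, and let $\phi$ be the $C$-algebra automorphism of $R$ with $\phi(t) = \alpha t$. The generalized Weyl algebra $A = R(\phi,t)$ is generated over $R$ by $X$ and $Y$ subject to
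$$YX = t, \qquad XY = \alpha t, \qquad Xr = \phi(r)X, \qquad Y\phi(r) = rY \qquad (r \in R).$$
Thus $A$ is the quantum plane over $C$ with relation $XY = \alpha YX$. It is a Noetherian domain. It is also a finite module over the central subring $C[X^\ell,Y^\ell]$, so it is a PI ring. The element
$$z = t^\ell - 1$$
is fixed by $\phi$ and is therefore central in $A$.

For $0 \neq \zeta \in \kk$, a \emph{Whittaker vector of type $\zeta$} in an $A$-module is a vector $v$ with $Xv = \zeta v$. A module generated by such a vector is a \emph{Whittaker module}. The next result is a special case of \cite[Secs.~3 and 5]{BO}.

\begin{prop}\label{prop:BO}
For $0 \neq \zeta \in \kk$, the formulas
$$r'.r = r'r, \qquad X.r = \zeta\phi(r), \qquad Y.r = \zeta^{-1}\phi^{-1}(r)t$$
make $R$ into an $A$-module whose submodules are the $\phi$-stable ideals. For each such ideal $Q$, the quotient $R/Q$ is generated by the Whittaker vector $w = 1+Q$ of type $\zeta$. If $\phi(r) = \lambda r$ with $0 \neq \lambda \in \kk$, then $rw$ is a Whittaker vector of type $\lambda\zeta$.
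\end{prop}

\begin{defn}
For a proper ideal $\fa$ of $C$ and $0 \neq \zeta \in \kk$, let
$$V(\fa,\zeta) = R/(\fa R + zR) \qquad \mbox{and} \qquad W(\fa,\zeta) = R/(\fa R + z^2R)$$
be the Whittaker modules of type $\zeta$ given by Proposition \ref{prop:BO}. In each of them $w$ denotes the coset of $1$.
\end{defn}

The module $V(\fa,\zeta)$ is free over $C/\fa$ with basis $w, tw, \dots, t^{\ell-1}w$, and $t^jw$ is a Whittaker vector of type $\alpha^j\zeta$. For $C = \kk$ it is one of the $\ell$-dimensional simple modules of \cite[Sec.~8]{BO}.

\begin{lem}\label{lem:ann}
The representation $A \to \End_C V(\fa,\zeta) \cong M_\ell(C/\fa)$ is surjective, and its kernel is $A\fa + Az + A(X^\ell - \zeta^\ell)$.
\end{lem}
\begin{proof}
The scalars $\alpha^j\zeta$, $0 \le j < \ell$, are distinct. Hence the projections onto the summands $(C/\fa)t^jw$ are given by polynomials in $X$ over $\kk$. Since $t$ permutes the basis cyclically, the image contains every matrix unit, and the representation is surjective.

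Let $I$ be the ideal in the statement. It annihilates $V(\fa,\zeta)$. In $A/I$ the element $X$ is invertible and $Y = tX^{-1}$. So $A/I$ is spanned over $C/\fa$ by the $\ell^2$ elements $t^iX^j$ with $0 \le i,j < \ell$. Their images span a free $C/\fa$-module of rank $\ell^2$ and so form a basis of it. Therefore $A/I \to M_\ell(C/\fa)$ is injective.
\end{proof}

\begin{lem}\label{lem:W}
Let $W = W(\fa,\zeta)$. Then $W/zW = V(\fa,\zeta)$, and multiplication by $z$ induces an isomorphism of $A$-modules $V(\fa,\zeta) \to zW$.
\end{lem}
\begin{proof}
The map is $A$-linear because $z$ is central, and it is surjective. It is injective because the monic polynomial $z$ is not a zero divisor in $(C/\fa)[t]$.
\end{proof}

\section{Constructing a subring from Whittaker vectors}\label{sec:subring}

Fix an $\kk$-algebra automorphism $\sigma$ of $C$, a maximal ideal $\fq$ of $C$, and a nonzero $\eta \in \kk$ with $\eta^\ell \neq 1$. Set
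$$\kappa = C/\fq, \qquad V = V(0,1), \qquad V' = V(\fq,\eta), \qquad J = \ann_A(V \oplus V').$$
For $0 \le j < \ell$, let $u_j \in V$ and $u_j' \in V'$ denote the Whittaker vectors $t^jw$.

\begin{lem}\label{lem:J}
The action on $V \oplus V'$ induces an isomorphism $A/J \cong M_\ell(C) \times M_\ell(\kappa)$. The ideal $J$ contains $z$ and is generated by finitely many central elements of $A$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:ann}, the ideals $I = \ann_A(V)$ and $I' = \ann_A(V')$ contain $z$ and are generated by finitely many central elements. They are comaximal, since $I+I'$ contains $(X^\ell - 1) - (X^\ell - \eta^\ell) = \eta^\ell - 1$. The first assertion follows from Lemma \ref{lem:ann} and the Chinese remainder theorem. The second follows from $J = I \cap I' = II' + I'I$.
\end{proof}

\begin{defn}\label{def:T}
Let $T$ be the set of all $a \in A$ for which there are $\gamma(a) \in C$ and $\delta(a) \in \kappa$ such that
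\begin{equation}\label{eq:action}
\begin{aligned}
a u_j &= \sigma^j(\gamma(a))\,u_j && (0 \le j < \ell),\\
a u_0' &= \delta(a)\,u_0', \\
a u_j' &= \gamma(a)\,u_j' && (1 \le j < \ell).
\end{aligned}
\end{equation}
\end{defn}

Since $C$ is central in $A$, the set $T$ is an $\kk$-subalgebra of $A$. By Lemma \ref{lem:J}, the map $(\gamma,\delta): T \to C \times \kappa$ is a surjective homomorphism with kernel $J$.

Let $e_{ij}$ and $e_{ij}'$ be the matrix units for the bases $(u_j)$ and $(u_j')$. As a $T$-bimodule,
\begin{equation}\label{eq:decomp}
A/J = \bigoplus_{i,j} Ce_{ij} \ \oplus\ \bigoplus_{i,j} \kappa e_{ij}'.
\end{equation}
For $a,a' \in T$ and $c \in C$ we have
\begin{equation}\label{eq:twist}
a \cdot (ce_{ij}) \cdot a' = \sigma^i(\gamma(a))\, c\, \sigma^j(\gamma(a'))\, e_{ij}.
\end{equation}
On each side of $\kappa e_{ij}'$, the ring $T$ acts either through $\delta$ or through $\gamma$ followed by reduction modulo $\fq$.

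\begin{thm}\label{thm:noeth}
The algebra $T$ is a Noetherian PI domain.
\end{thm}
\begin{proof}
As a subring of $A$, it is a PI domain. For the chain condition we use the standard argument for two rings with a common ideal. Each summand in \eqref{eq:decomp} is a cyclic right $T$-module, and $J \subseteq T$. Hence $A$ is a finitely generated right $T$-module, and so is every right ideal of $A$.

Let $K$ be a right ideal of $T$. Then $KJ \subseteq K \subseteq KA$, and both $KJ$ and $KA$ are right ideals of $A$. Thus $KA/KJ$ is a finitely generated module over the Noetherian ring $T/J \cong C \times \kappa$, and its submodule $K/KJ$ is finitely generated. As $KJ$ is finitely generated over $T$, so is $K$. The proof for left ideals is the same.
\end{proof}

\section{The clique of an orbit}\label{sec:clique}

Let $\fp$ be a maximal ideal of $C$, put $\fp_n = \sigma^n(\fp)$ for $n \in \z$, and assume that $\fp_n \neq \fq$ for all $n$. Define
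$$P_n = \gamma^{-1}(\fp_n), \qquad \Omega = \{P_n \mid n \in \z\}.$$
Each $P_n$ is a maximal ideal of $T$ containing $J$, and $T/P_n \cong C/\fp_n$ is a field. The maximal ideals $\gamma^{-1}(\fq)$ and $\ker\delta$ do not belong to $\Omega$.

\begin{lem}\label{lem:links}
There is a link $P_{n-1} \link P_n$ for every $n \in \z$.
\end{lem}
\begin{proof}
By \eqref{eq:action}, each line $(C/\fp_n)t^jw$ in $V(\fp_n,1) = V/\fp_nV$ is a $T$-submodule with annihilator $P_{n-j}$. Now let $W = W(\fp_n,1)$. Lemma \ref{lem:W} shows that $P_nw \subseteq zW$, and that $zW$ is the direct sum of the $T$-submodules $(C/\fp_n)zt^jw$, $0 \le j < \ell$. The summand with $j = 1$ is annihilated by $P_{n-1}$. Hence
$$P_{n-1}P_n\,w \subseteq \bigoplus_{j \neq 1} (C/\fp_n)zt^jw.$$
The vector $ztw$ is not in this sum, so $zt \notin P_{n-1}P_n$. On the other hand, $zt \in J \subseteq P_{n-1} \cap P_n$. Thus $B = P_{n-1}P_n$ satisfies \eqref{eq:link}. Torsionfreeness is automatic because both factor rings are fields.
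\end{proof}

\begin{lem}\label{lem:closed}
If $P$ is a prime ideal of $T$ with $P_n \link P$ or $P \link P_n$, then $P \in \Omega$.
\end{lem}
\begin{proof}
We treat $P_n \link P$; the other case follows by exchanging left and right. Let $L = (P_n \cap P)/B$ be a bimodule giving the link. A nonzero ideal of a prime Noetherian ring contains a regular element. By torsionfreeness, every nonzero subbimodule of $L$ therefore has left annihilator $P_n$ and right annihilator $P$.

Write $J = \sum_{k=1}^m Ay_k$ with each $y_k$ central in $A$. Then $Ly_k = y_kL = 0$, so $y_k \in P$. The ideal $Ay_k$ of $T$ satisfies $(Ay_k)^2 = y_k(Ay_k) \subseteq y_kT \subseteq P$. Hence $J \subseteq P$. It follows that $J^2 \subseteq B$, so $L$ is a subquotient of the $T$-bimodule $A/J^2$.

The bimodule $J/J^2$ is a homomorphic image of $(A/J)^m$. Consequently $A/J^2$ has a finite filtration by $T$-subbimodules in which each factor is a homomorphic image of a summand in \eqref{eq:decomp}. Let $L_0$ be the smallest nonzero term of the induced filtration of $L$. Then $L_0$ is a nonzero subbimodule of $L$, and it is isomorphic to a subquotient of one of these summands.

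That summand cannot be $\kappa e_{ij}'$, for then $P_n$ would contain $\gamma^{-1}(\fq)$ or $\ker\delta$. So $L_0 \cong \fb e_{ij}/\fb' e_{ij}$ for some $i,j$ and some ideals $\fb' \subsetneq \fb$ of $C$. Put $\fc = \ann_C(\fb/\fb')$. By \eqref{eq:twist}, the left and right annihilators of $L_0$ are $\gamma^{-1}(\sigma^{-i}(\fc))$ and $\gamma^{-1}(\sigma^{-j}(\fc))$. The first is $P_n$, so $\fc = \fp_{n+i}$. The second is $P$, so $P = P_{n+i-j}$.
\end{proof}

These two lemmas prove the following.

\begin{thm}\label{thm:clique}
The set $\Omega$ is a clique of $T$, and
$$\cc(\Omega) = \{ s \in T \mid \gamma(s) \notin \fp_n \mbox{ for all } n \in \z\}.$$
\end{thm}

\section{The Ore condition}\label{sec:ore}

We keep the assumptions of Section \ref{sec:clique}. Whittaker modules of type $1$ produced the clique $\Omega$. We now test the Ore condition on the Whittaker module $W = W(\fq,\eta)$. By Lemma \ref{lem:W} and \eqref{eq:action}, there is a decomposition of $T$-modules
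$$zW = W_0 \oplus W_1, \qquad W_0 = \kappa\, zw, \qquad W_1 = \bigoplus_{j=1}^{\ell-1} \kappa\, zt^jw.$$
An element $a \in T$ acts on $W_0$ by $\delta(a)$ and on $W_1$ by $\gamma(a) + \fq$. Choose $e \in T$ with $\gamma(e) = 1$ and $\delta(e) = 0$. Then $e \in \cc(\Omega)$, and $e$ acts on $zW$ as the projection onto $W_1$ along $W_0$.

\begin{lem}\label{lem:ore}
Let $a,s \in T$ with $\gamma(s) \notin \fq$. Then neither $s(zt) - ae$ nor $(zt^{\ell-1})s - ea$ annihilates $W$.
\end{lem}
\begin{proof}
Put $v = (1-e)w$. Since $\delta(e) = 0$, we have $ew \in zW$. Hence $v \equiv w \pmod{zW}$, and $ev = (1-e)ew \in W_0$. It follows that $aev \in W_0$. But $z^2W = 0$, so
$$s(zt)v = s(ztw) = \gamma(s)\,ztw,$$
which is a nonzero element of $W_1$. Thus $s(zt) - ae$ does not annihilate $v$.

Next put $v' = tw$. Then $sv' \equiv \gamma(s)v' \pmod{zW}$, and $t^\ell = 1+z$. Therefore
$$(zt^{\ell-1})sv' = \gamma(s)\,zt^\ell w = \gamma(s)\,zw,$$
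which is a nonzero element of $W_0$. Suppose it equals $eav'$. Since $eav' \equiv \gamma(a)v' \pmod{zW}$, we must have $\gamma(a) \in \fq$. But then $av' \in zW$, and so $eav' \in W_1$, a contradiction.
\end{proof}

\begin{thm}\label{thm:ore}
Assume that $\fq \subseteq \bigcup_{n \in \z} \fp_n$. Then $\cc(\Omega)$ is neither left nor right Ore in $T$. Moreover, the two-sided ideal $\gamma^{-1}(\fq)$ meets $\cc(P)$ for every $P \in \Omega$ but does not meet $\cc(\Omega)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:clique} and the assumption, $\gamma(s) \notin \fq$ for every $s \in \cc(\Omega)$. The elements $zt$ and $zt^{\ell-1}$ lie in $J \subseteq T$, and Lemma \ref{lem:ore} gives
$$\cc(\Omega)(zt) \cap Te = \emptyset \qquad \mbox{and} \qquad (zt^{\ell-1})\cc(\Omega) \cap eT = \emptyset.$$
Since $e \in \cc(\Omega)$, both Ore conditions fail. Finally, $\gamma^{-1}(\fq)$ is a maximal ideal different from $P_n$, so it meets $\cc(P_n) = T \setminus P_n$.
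\end{proof}

\section{Constructing a Dedekind domain}\label{sec:dedekind}

It remains to find $C$, $\sigma$, $\fp$ and $\fq$ that satisfy the assumption of Theorem \ref{thm:ore}. \textbf{From now on $\kk$ is countable as well as algebraically closed.} We shall construct two orbits of discrete valuations on a field, in such a way that every nonzero element has the same total value along both orbits. Without the automorphism, a Dedekind domain with this property is supplied by Claborn's theorem \cite{C}. The use of a shift of infinitely many variables to obtain an automorphism of a Dedekind domain appears in work of Smertnig \cite{Sm}. Here we must also arrange that there are only two orbits of primes.

Let $D = \kk[x_n,y_n \mid n \in \z]$ be a commutative polynomial ring, graded by $\deg x_n = 1$ and $\deg y_n = -1$. Irreducible factors of homogeneous elements are homogeneous. Let $\sigma$ be the $\kk$-algebra automorphism with $\sigma(x_n) = x_{n+1}$ and $\sigma(y_n) = y_{n+1}$. The \emph{support} $\supp(g) \subseteq \z$ of $g \in D$ is the set of subscripts of the variables occurring in $g$. The \emph{width} of a nonconstant $g$ is the diameter of its support.

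\begin{defn}
A set $\cF$ of irreducible polynomials in $D$ is \emph{admissible} if their supports are pairwise disjoint. For such a set and $0 \neq g \in D$, let
$$v_\cF(g) = \sup\{ m \ge 0 \mid g \in (\cF)^m\},$$
where $(\cF)$ is the ideal generated by $\cF$.
\end{defn}

\begin{lem}\label{lem:val}
Let $\cF$ be admissible.
\begin{itemize}
\item[\rm (a)] The function $v_\cF$ takes finite values and extends to a valuation of the field of fractions of $D$.
\item[\rm (b)] If $\cF'$ consists of the members of $\cF$ whose supports meet $\supp(g)$, then $v_\cF(g) = v_{\cF'}(g)$.
\end{itemize}
\end{lem}
\begin{proof}
For $f \in \cF$, let $D_f$ be the polynomial ring in the variables whose subscripts lie in $\supp(f)$. Let $D_*$ be the polynomial ring in all remaining variables. Then $D = D_* \otimes \bigotimes_{f} D_f$, where tensor products are over $\kk$ and almost all factors of a pure tensor are $1$.

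Fix a monomial order on $D_f$ that refines the usual total degree. Let $U_f$ be the span of the monomials not divisible by the leading monomial of $f$. Then $1 \in U_f$, and repeated division by $f$ gives $f^mD_f = \bigoplus_{k \ge m} f^kU_f$ for all $m \ge 0$. Hence $D$ is the direct sum of the subspaces
$$D_* \otimes \bigotimes_{f \in \cF} f^{k_f}U_f,$$
where $k_f \geq 0$ and almost all $k_f$ are zero. The ideal $(\cF)^m$ is the sum of those with $\sum_f k_f \ge m$. So $v_\cF(g)$ is the least value of $\sum_f k_f$ among the nonzero components of $g$, and in particular it is finite. These components have $k_f = 0$ whenever $\supp(f)$ misses $\supp(g)$, which proves (b).

The same decomposition identifies the associated graded ring of the $(\cF)$-adic filtration with $D_* \otimes \bigotimes_f (D_f/fD_f)[\xi_f]$, where the indeterminate $\xi_f$ is the initial form of $f$. A tensor product of commutative domains over an algebraically closed field is a domain. Therefore $v_\cF(gh) = v_\cF(g) + v_\cF(h)$, and (a) follows.
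\end{proof}

\begin{lem}\label{lem:add}
Let $\cF$ be admissible and let $m \geq 0$. Let $f$ be an irreducible polynomial whose support has distance greater than $m$ from the support of every member of $\cF$. If $g$ is irreducible of width at most $m$, then
$$v_{\cF \cup \{f\}}(g) = \begin{cases} v_\cF(g) + 1 & \mbox{if $g \in \kk f$,} \\ v_\cF(g) & \mbox{otherwise.} \end{cases}$$
\end{lem}
\begin{proof}
If $\supp(g)$ misses $\supp(f)$, then $g \notin \kk f$, and the value is unchanged by Lemma \ref{lem:val}(b). Otherwise $\supp(g)$ misses the support of every member of $\cF$. In that case Lemma \ref{lem:val}(b) shows that $v_\cF(g) = 0$ and that $v_{\cF\cup\{f\}}(g)$ is the multiplicity of $f$ as a factor of $g$.
\end{proof}

We now define two admissible sets by recursion. Call the polynomials $\sigma^n(g)$, $n \in \z$, the \emph{translates} of $g$. Call two polynomials \emph{equivalent} if one is a nonzero scalar multiple of a translate of the other. Since $\kk$ is countable, we can list one representative from each equivalence class of homogeneous irreducible polynomials:
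$$g_1 = x_0, \quad g_2 = y_0, \quad g_3, \quad g_4, \ \dots.$$
Let $m_j$ be the largest width among $g_1,\dots,g_j$. For a finite admissible set $\cF$, put
$$N_\cF(g) = \sum_{n \in \z} v_\cF(\sigma^{-n}(g)).$$
This sum is finite by Lemma \ref{lem:val}(b).

Start with $\cF_2 = \{x_0\}$ and $\cG_2 = \{y_0\}$. At stage $j \ge 3$, let
$$d_j = \deg g_j - N_{\cF_{j-1}}(g_j) + N_{\cG_{j-1}}(g_j).$$
If $d_j > 0$, adjoin $d_j$ translates of $g_j$ to $\cF_{j-1}$. If $d_j < 0$, adjoin $-d_j$ translates of $g_j$ to $\cG_{j-1}$. Make no other change, and call the resulting sets $\cF_j$ and $\cG_j$. The translates are adjoined one at a time, each with its support at distance greater than $m_j$ from all supports used before it.

Distinct translates of $g_j$ have distinct supports. By Lemma \ref{lem:add}, each adjunction at stage $j$ therefore raises the corresponding sum $N(g_j)$ by exactly $1$, and it does not change the value of any translate of $g_i$ for $i<j$. Hence
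\begin{equation}\label{eq:stage}
N_{\cF_j}(g_i) - N_{\cG_j}(g_i) = \deg g_i \qquad (j \geq 2,\ 1 \le i \le j).
\end{equation}
The unions $\cF = \bigcup_j \cF_j$ and $\cG = \bigcup_j \cG_j$ are admissible. Define valuations
$$\mu_n = v_\cF \circ \sigma^{-n}, \qquad \nu_n = v_\cG \circ \sigma^{-n} \qquad (n \in \z).$$

\begin{lem}\label{lem:product}
If $0 \neq g \in D$ is homogeneous, then almost all $\mu_n(g)$ and $\nu_n(g)$ are zero, and
$$\sum_{n \in \z} \mu_n(g) - \sum_{n \in \z} \nu_n(g) = \deg g.$$
Moreover, $\mu_n(x_n) = \nu_n(y_n) = 1$, and each of $\mu_n,\nu_n$ is zero on every other variable.
\end{lem}
\begin{proof}
Only finitely many members of $\cF$ have supports that meet a given finite set. By Lemma \ref{lem:val}(b), it follows that $v_\cF(h) = v_{\cF_j}(h)$ for each fixed $h \neq 0$ and all large $j$. The same holds for $\cG$. The values of the translates of $g_i$ do not change after stage $\max(i,2)$. This proves the last assertion, and together with \eqref{eq:stage} it proves the first for $g = g_i$. The general case follows by translation and factorization.
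\end{proof}

\begin{lem}\label{lem:unit}
Let $a,b,c,d \in \z$ with $a \neq c$ and $b \neq d$. There is a nonzero $\lambda \in \kk$ such that all $\mu_n$ and $\nu_n$ are zero on
$$h_\lambda = x_ay_b + \lambda x_cy_d.$$
\end{lem}
\begin{proof}
The polynomials $h_\lambda$ with $\lambda \neq 0$ are irreducible and homogeneous of degree $0$. They have the same support and are pairwise inequivalent. Choose $j \geq 2$ such that $m_j$ is at least their common width.

Consider the valuations $v_{\cF_j}\circ\sigma^{-n}$ and $v_{\cG_j}\circ\sigma^{-n}$ for $n \in \z$. By Lemma \ref{lem:val}(b), all but finitely many of them are zero on every $h_\lambda$. Each of them is positive on just one variable, so it is not positive on both $x_ay_b$ and $x_cy_d$. It is therefore positive on $h_\lambda$ for at most one $\lambda$. Since $\kk$ is infinite, we can choose $\lambda \neq 0$ such that all these valuations are zero on $h_\lambda$ and such that $h_\lambda$ is equivalent to some $g_i$ with $i > j$.

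By Lemma \ref{lem:add}, the values of the translates of $g_i$ remain zero during stages $j+1,\dots,i-1$. Hence $d_i = \deg g_i = 0$, and nothing is adjoined at stage $i$. Later stages do not change these values.
\end{proof}

Let $E$ be the field of all fractions $g/h$, where $g,h \in D$ are homogeneous of the same degree and $h \neq 0$. Define
\begin{equation}\label{eq:C}
C = \{ c \in E \mid \mu_n(c) \ge 0 \mbox{ and } \nu_n(c) \ge 0 \mbox{ for all } n \in \z\},
\end{equation}
and let
$$\fp_n = \{c \in C \mid \mu_n(c) > 0\}, \qquad \fq_n = \{c \in C \mid \nu_n(c) > 0\}$$
be the centers of these valuations on $C$. The map $\sigma$ induces an $\kk$-algebra automorphism of $C$ with $\sigma(\fp_n) = \fp_{n+1}$ and $\sigma(\fq_n) = \fq_{n+1}$.

\begin{thm}\label{thm:dedekind}
The ring $C$ is a Dedekind domain. The ideals $\fp_n$ and $\fq_n$, $n \in \z$, are distinct and are all of its maximal ideals. Every nonunit of $C$ lies in $\bigcup_{n \in \z}\fp_n$.
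\end{thm}
\begin{proof}
By Lemma \ref{lem:product}, we have $x_ay_b \in \fp_a \cap \fq_b$ for all $a,b$. So the $\mu_n$ and $\nu_n$ restrict to nontrivial discrete valuations of $E$, and their centers are nonzero prime ideals. Given two of these valuations, we can choose $a \neq c$ and $b \neq d$ such that $x_ay_b$ lies in the center of the first and $x_cy_d$ lies in the center of the second. By Lemma \ref{lem:unit}, some $x_ay_b + \lambda x_cy_d$ is a unit of $C$. Thus the centers are pairwise comaximal, and in particular distinct.

Let $\fm$ be a nonzero prime ideal of $C$. It contains at most one center. An element $c \in E$ has negative value for only finitely many of our valuations. If the center of such a valuation is not contained in $\fm$, we can make that value nonnegative by multiplying $c$ by a power of an element of the center outside $\fm$. This does not lower any other value. If $\fm$ contained no center, we would obtain $C_\fm = E$, which is impossible since $\fm \neq 0$. So $\fm$ contains exactly one center. The argument just given shows that $C_\fm$ contains the corresponding valuation ring, and the reverse inclusion holds because elements of $C \setminus \fm$ have value zero. Hence $C_\fm$ is that valuation ring, and $\fm$ is its center.

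It follows that the maximal ideals of $C$ are exactly the centers, that the localization at each of them is a discrete valuation ring, and that a nonzero element lies in only finitely many of them. Therefore $C$ is a Dedekind domain.

Finally, let $c$ be a nonzero nonunit of $C$. All its values are nonnegative and at least one is positive. Lemma \ref{lem:product} gives $\sum_n \mu_n(c) = \sum_n \nu_n(c)$, so $\mu_n(c) > 0$ for some $n$.
\end{proof}

\section{Noetherian PI rings}\label{sec:PI}

We can now answer the question stated in the introduction.

\begin{thm}\label{thm:main}
For every countable field $k$ there is a $k$-algebra $T$ that is a Noetherian PI domain and has a clique $\Omega$ with the following properties:
\begin{itemize}
\item[\rm (i)] $T/P$ is a field for every $P \in \Omega$;
\item[\rm (ii)] $\Omega$ fails the intersection condition on both sides;
\item[\rm (iii)] $\cc(\Omega)$ is neither left nor right Ore.
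\end{itemize}
In particular, $T$ satisfies the strong second layer condition and $\Omega$ is not classically localizable.
\end{thm}
\begin{proof}
Let $\kk$ be the algebraic closure of $k$, which is countable. Take $C$ and $\sigma$ from Theorem \ref{thm:dedekind}, and set $\fp = \fp_0$ and $\fq = \fq_0$. Then $\fq \neq \fp_n$ for all $n$, and $\fq \subseteq \bigcup_n \fp_n$ because $\fq$ consists of nonunits. Let $T$ be the algebra of Definition \ref{def:T}, and apply Theorems \ref{thm:noeth}, \ref{thm:clique} and \ref{thm:ore}.
\end{proof}

\begin{cor}\label{cor:fields}
For a field $k$, the following are equivalent:
\begin{itemize}
\item[\rm (a)] $k$ is uncountable;
\item[\rm (b)] every clique of every Noetherian PI $k$-algebra is classically localizable;
\item[\rm (c)] $\cc(\Omega)$ is Ore on at least one side for every clique $\Omega$ of every $k$-algebra that is a Noetherian PI domain.
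\end{itemize}
\end{cor}
\begin{proof}
The prime factor rings of a PI ring have bounded Goldie rank. So (a) implies (b) by the theorem of Stafford and Warfield quoted in Section \ref{sec:intro}. By definition (b) implies (c), and (c) implies (a) by Theorem \ref{thm:main}.
\end{proof}

Cliques in Artinian rings are finite and classically localizable. The dimension in the next result is therefore as small as possible.

\begin{cor}\label{cor:dimone}
Over every countable field there is a Noetherian PI algebra of Krull dimension one with a clique $\overline\Omega$ such that $\cc(\overline\Omega)$ is neither left nor right Ore.
\end{cor}
\begin{proof}
With $T$ as in the proof of Theorem \ref{thm:main}, put $\overline T = T/J^2$. Modulo a nilpotent ideal this Noetherian ring is $C \times \kappa$, so it has Krull dimension one. If $P$ and $P'$ are primes of $T$ containing $J$, then $J^2 \subseteq PP'$. Hence they are linked in $T$ if and only if their images are linked in $\overline T$. The image $\overline\Omega$ of $\Omega$ is thus a clique, and $\cc(\overline\Omega)$ is the image of $\cc(\Omega)$. By Lemma \ref{lem:W}, the ideal $J^2$ annihilates $W(\fq,\eta)$. So the elements considered in Lemma \ref{lem:ore} remain nonzero in $\overline T$, and both Ore conditions fail as before.
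\end{proof}

\section{Skew polynomial rings}\label{sec:skew}

Classical localizability also fails in rings of finite global dimension. Let $C$ and $\sigma$ be as in Theorem \ref{thm:dedekind}, and let
$$S = C[\theta;\sigma], \qquad \theta c = \sigma(c)\theta \quad (c \in C).$$
This is a Noetherian domain of global dimension two \cite[Thm.~7.5.3]{MR}. Its localization $S[\theta^{-1}]$ is the generalized Weyl algebra $C(\sigma,1)$.

\begin{lem}\label{lem:primes}
The nonzero prime ideals of $S$ are the ideals $\fa + \theta S$ with $\fa$ prime in $C$. The ring $S$ satisfies the strong second layer condition.
\end{lem}
\begin{proof}
A nonzero proper ideal of $C$ lies in a finite nonempty set of maximal ideals, and all $\sigma$-orbits of maximal ideals are infinite. So $0$ and $C$ are the only ideals $\fa$ with $\sigma(\fa) = \fa$. If $R$ is a commutative Noetherian domain and $\phi$ has infinite order, then every nonzero ideal of $R(\phi,t)$ meets $R$ nontrivially \cite[Sec.~6]{BO}. In $S[\theta^{-1}]$ this intersection is invariant under conjugation by $\theta^{\pm1}$, so $S[\theta^{-1}]$ is simple.

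Hence every nonzero prime of $S$ contains a power of the normal element $\theta$, and therefore contains $\theta$. This proves the first assertion. Since $\theta$ is normal and $S/\theta S \cong C$ is commutative, $S$ has normal separation, which gives the second.
\end{proof}

\begin{thm}\label{thm:skew}
The set $\Omega = \{\fp_n + \theta S \mid n \in \z\}$ is a clique of $S$, and it is not classically localizable.
\end{thm}
\begin{proof}
The zero ideal takes part in no link. Let $P = \fa + \theta S$ and $P' = \fb + \theta S$ for distinct primes $\fa,\fb$ of $C$. Then $\fa \cap \fb = \fa\fb$ and
$$PP' = \fa\fb + (\fa + \sigma(\fb))\theta + \theta^2S.$$
Hence $(P \cap P')/PP' \cong C\theta/(\fa + \sigma(\fb))\theta$. This bimodule is annihilated by $\sigma(\fb)$ on the left and by $\sigma^{-1}(\fa)$ on the right. So a link $P \link P'$ forces $\fa = \sigma(\fb)$. Conversely, if $\fa = \sigma(\fb)$, then both ideals are maximal and the bimodule is nonzero, so $P \link P'$. Thus $\Omega$ is a clique.

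By Theorem \ref{thm:dedekind}, the constant term of any element of $\cc(\Omega)$ is a unit of $C$. If the ring of fractions $S_\Omega$ exists, the homomorphism $S \to C/\fq_0$ with kernel $\fq_0 + \theta S$ therefore extends to $S_\Omega$. The kernel of the extension is a primitive ideal that contains no member of $\Omega$. This violates property 2 in the definition of classical localizability.
\end{proof}

\begin{rem}
In Theorem \ref{thm:skew} the set $\cc(\Omega) = C^\times(1+\theta S)$ is in fact Ore. Indeed, an ideal $I$ of a Noetherian ring generated by a normal element has the Artin--Rees property, and then $1+I$ is an Ore set \cite[Sec.~4.2]{MR}. So twisting by $\sigma$ is enough to defeat the intersection condition. The failure of the Ore condition in Theorem \ref{thm:main} comes from the second Whittaker module $V'$.
\end{rem}

\begin{rem}
Each of our algebras maps onto $C$, which has infinite transcendence degree, so none of them is finitely generated. For $T$ this is unavoidable by M\"uller's theorem \cite{M}. Our results do not decide the question for finitely generated algebras without a polynomial identity, or for cliques of unbounded Goldie rank in algebras over uncountable fields.
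\end{rem}

\end{document}
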